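\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\arr}{\rightarrowtriangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\ask}{\mathtt{ask}}
\newcommand{\run}{\mathtt{run}}
\newcommand{\ii}{\mathtt{i}}

\title[Oracles and operations on truth-values]{A short proof of the correspondence between oracles and operations on truth-values}
\author{Claude}
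\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara identified the many-one, Weihrauch, pointed Weihrauch and Turing-Weihrauch degrees with the degrees of four classes of operations on realizability truth-values, the last class being the Lawvere-Tierney topologies. We give a short, self-contained proof of these identifications for partial functions, multifunctions and extended predicates, over any relative partial combinatory algebra. The proof rests on one program that runs a strategy. This program shows both that strategies form a topology and that this topology is the least one above the oracle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Oracles and truth-values}

An oracle can be described by saying which programs succeed with its help. Given a set $p$ of acceptable outputs, collect the programs that reach an element of $p$ when they may consult the oracle. Sets of codes are the truth-values of realizability, so this turns the oracle into an operation on truth-values.

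The main theorem of Kihara \cite[Sections 3.2 and 5.4]{Kih22} says that this passage preserves and reflects reducibility, and it identifies the operations that arise. Any line in the upper half of Table \ref{table}, combined with any line in the lower half, gives an isomorphism of degree structures. The purpose of this article is to prove all twelve isomorphisms by one short argument.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
reducibility & operations\\ \hline
many-one ($m$) & $\subseteq$-monotone\\
Weihrauch ($W$) & monotone\\
pointed Weihrauch ($pW$) & monotone and inflationary\\
Turing-Weihrauch ($TW$) & Lawvere-Tierney topologies\\[0.8em]
oracles & operations\\ \hline
extended predicates & no further condition\\
multifunctions & $\bigcap$-preserving\\
partial functions & $\bigcup,\bigcap$-preserving\\[0.5em]
\end{tabular}
\caption{Degrees of oracles and degrees of operations.}\label{table}
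\end{table}

\subsection{Background}

Hyland \cite{Hyl82} embedded the Turing degrees into the topologies on the effective topos. The least topology above a monotone operation is described in the work of Hyland and of Pitts \cite{Pit81}. Lee and van Oosten \cite{LvO} used it to present topologies by well-founded trees, and the constructions $W_g$ and $U_j$ below go back to them. Bauer \cite{Bau22} introduced the extended Weihrauch degrees and related them to upper sets of truth-values. Kihara \cite{Kih23} described the topologies by a three-player game, which extends the reduction game of Hirschfeldt and Jockusch \cite{HJ16}.

The proof in \cite{Kih22} builds a universal machine for each reducibility and translates properties of these machines into properties of operations. Its hardest step, given as a sketch, adapts an argument of Westrick \cite{Wes21}: a self-referential query is made, and its nested answer is then decoded.

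Two shorter treatments of the topologies appeared in 2026, and they are the closest earlier work. Ahman and Bauer \cite{AB26} define the modality of an oracle inductively in type theory. They show that it is the least modality forcing the oracle, and that every modality has this form. Interpreting this in a realizability topos, they obtain a description by codes of well-founded trees, which they relate to Kihara's strategies. Abou Samra and Madore \cite[Appendix A]{ASM26} sketch a direct proof for the game over the natural numbers. They also correct a uniformity error in \cite{Kih23}, by an unfolding of the Ahman-Bauer argument. For a related construction in total computability, see \cite{KKKN}.

\subsection{Overview}

In Section \ref{sec:main} we write down, for each reducibility, the operation that sends $p$ to the set of programs solving $p$ with the oracle $g$. We show that it is the least operation of its type above $g$. The isomorphisms follow in a few lines. The only step that needs an idea is Lemma \ref{lem:run}.

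The savings are as follows.
\begin{itemize}
\item We never concatenate two strategies or simulate one inside another. Transitivity of the game reducibility, which is proved by nested simulation in \cite{Kih23,ASM26}, comes from Lemma \ref{lem:run}, and so do the topology axioms.
\item The lemma acts on the strategies of the game as they are. So we need neither the type theory and topos semantics of \cite{AB26}, nor a coding by trees that must then be matched with the game.
\item Universal machines and Westrick's decoding play no part. The results of \cite{Kih22} on universal machines are deduced afterwards, in Section \ref{sec:machines}.
\end{itemize}

We claim a simpler proof, but no new principle. Lemma \ref{lem:run} is the induction principle of the Ahman-Bauer modality, realized by a self-referential program in the spirit of Westrick. Deducing an isomorphism from a leastness property is also the method of \cite{AB26}. Our contribution is to prove that principle directly for strategies and to derive the whole table from it and from its one-query analogue.

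One entry of the table corrects \cite{Kih22}, where the extended many-one degrees are matched with all operations. The remark after Theorem \ref{thm:main} shows that $\subseteq$-monotonicity cannot be omitted.

\subsection{Preliminaries}

We work in ZFC and fix a nontrivial relative partial combinatory algebra $(\mathsf N,\NN,\ast)$. Elements of $\mathsf N$ are called \emph{computable}, and $ab$ abbreviates $a\ast b$. Kleene's first algebra gives the effective topos, and the Kleene-Vesley algebra gives the Kleene-Vesley topos.

We use the following standard facts \cite[Chapter 1]{vO08}. For each term $t$ there is a term $\lambda x.t$, defined for all values of its free variables, such that $(\lambda x.t)a$ is defined and equal to $t[a/x]$ whenever the latter is defined. A defined closed term with computable constants is computable. There are computable codings of $0$, $1$, pairs $z=\pair{z_0,z_1}$ and finite sequences, with their elementary operations. There is a computable case distinction that evaluates only the selected branch. We put $\ii=\lambda x.x$ and write $\ep$ for the empty sequence.

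Let $\Omega=\mathcal P(\NN)$. For $p,q\in\Omega$, put
\begin{align*}
p\lor q&=\{\pair{0,a}:a\in p\}\cup\{\pair{1,b}:b\in q\},\\
p\arr q&=\{k\in\NN: ka\text{ is defined and lies in }q\text{ for every }a\in p\}.
\end{align*}
An element \emph{realizes} an expression in $p,q$ if it belongs to that expression for all $p,q\in\Omega$. The expression is \emph{realizable} if a computable element realizes it. An \emph{operation} is a map $j\colon\Omega\to\Omega$. It is
\begin{itemize}
\item \emph{monotone} if $(p\arr q)\arr(j(p)\arr j(q))$ is realizable;
\item \emph{inflationary} if $p\arr j(p)$ is realizable;
\item \emph{idempotent} if $j(j(p))\arr j(p)$ is realizable.
\end{itemize}
A \emph{(Lawvere-Tierney) topology} has all three properties. We write $j\leq_r j'$ if $j(p)\arr j'(p)$ is realizable. This is a preorder, and its equivalence classes are the \emph{$r$-degrees}.

An operation $j$ is \emph{$\subseteq$-monotone} if $p\subseteq q$ implies $j(p)\subseteq j(q)$. It is \emph{$\bigcap$-preserving} if it commutes with intersections of nonempty families, and \emph{$\bigcup,\bigcap$-preserving} if it also commutes with all unions. For $X\in\{m,W,pW,TW\}$, we say that $j$ has \emph{type $X$} if it satisfies the condition in line $X$ of Table \ref{table}.

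An \emph{oracle}, or \emph{extended predicate}, is a partial map $g$ from $\NN\times\Lambda$ to $\Omega$, where $\Lambda$ is a nonempty set. Its values are written $g(x\mid c)$, with $x$ the public input and $c$ the secret input. Empty values and an empty domain are allowed. A condition that mentions $g(x\mid c)$ includes the demand that $(x\mid c)\in\dom g$. If $\Lambda$ is a singleton, we omit $c$ and call $g$ a \emph{multifunction}. If, in addition, all values are singletons, we call $g$ a \emph{partial function}. Finally, $\id(x)=\{x\}$, and
\[
(\id\sqcup g)(\pair{0,x}\mid c)=\{x\},\qquad
(\id\sqcup g)(\pair{1,x}\mid c)=g(x\mid c).
\]

\section{Oracle computations as least operations}\label{sec:main}

\subsection{Reducibility}

We first recall the game. Arthur makes queries to $g$, Nimue supplies their secret inputs, and Merlin chooses the answers. Arthur's move $\pair{0,x}$ is the query $x$, and his move $\pair{1,y}$ halts with output $y$.

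\begin{definition}[{\cite{Kih23}; \cite[Section 5.2]{Kih22}}]
A \emph{strategy} for $g$ is a pair $(\tau\mid\eta)$, where $\tau\in\NN$ and $\eta$ is a partial map from finite sequences in $\NN$ to $\Lambda$. Its \emph{positions} are generated as follows: $\ep$ is a position, and if $w$ is a position, $\tau w=\pair{0,x}$ and $a\in g(x\mid\eta(w))$, then $w\fr a$ is a position. The strategy \emph{solves} $p\in\Omega$ if
\begin{enumerate}
\item at each position $w$, either $\tau w=\pair{1,y}$ with $y\in p$, or $\tau w=\pair{0,x}$ with $(x\mid\eta(w))\in\dom g$; and
\item there is no infinite sequence all of whose finite initial segments are positions.
\end{enumerate}
\end{definition}

\begin{definition}[{see \cite[Section 5]{Kih22}}]
Let $f$ and $g$ be oracles.
\begin{itemize}
\item $f\leq_m g$ if there is a computable $e$ such that, for each $(x\mid c)\in\dom f$, some $c'$ satisfies $g(ex\mid c')\subseteq f(x\mid c)$.
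\item $f\leq_W g$ if there are computable $\varphi,\psi$ such that, for each $(x\mid c)\in\dom f$, some $c'$ satisfies $\psi\pair{x,y}\in f(x\mid c)$ for all $y\in g(\varphi x\mid c')$.
\item $f\leq_{pW}g$ if $f\leq_W\id\sqcup g$.
\item $f\leq_{TW}g$ if there is a computable $\sigma$ such that, for each $(x\mid c)\in\dom f$, some strategy $(\lambda w.\sigma(x\fr w)\mid\eta)$ for $g$ solves $f(x\mid c)$.
\end{itemize}
\end{definition}

The last clause is Kihara's LT-reducibility. Merlin opens with $(x\mid c)$, Arthur sees only $x$ and the later answers, and Nimue may also use $c$. On multifunctions it is generalized Weihrauch reducibility. On partial functions over Kleene's first algebra it is subTuring reducibility.

For each oracle $g$, consider the three $\subseteq$-monotone operations
\begin{align*}
j_g(p)&=\{x:(\exists c)\ g(x\mid c)\subseteq p\},\\
W_g(p)&=\{\pair{x,k}:(\exists c)\ k\in g(x\mid c)\arr p\},\\
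G_g(p)&=\{\tau:(\exists\eta)\ (\tau\mid\eta)\text{ is a strategy for $g$ that solves }p\},
\end{align*}
and put
\[
T^m_g=j_g,\qquad T^W_g=W_g,\qquad T^{pW}_g=W_{\id\sqcup g},\qquad T^{TW}_g=G_g.
\]
From now on, $X$ is any of $m$, $W$, $pW$, $TW$.

\begin{obs}\label{obs:red}
$f\leq_X g$ if and only if $j_f\leq_r T^X_g$.
\end{obs}

\begin{proof}
Since $T^X_g$ is $\subseteq$-monotone, $e$ realizes $j_f(p)\arr T^X_g(p)$ if and only if $ex\in T^X_g(f(x\mid c))$ for all $(x\mid c)\in\dom f$. For $X=m$ this is the definition of a reduction. In the other cases it is the definition after currying. For $W$ and $pW$, put $e=\lambda x.\pair{\varphi x,\lambda y.\psi\pair{x,y}}$, and conversely $\varphi x=(ex)_0$ and $\psi\pair{x,y}=(ex)_1y$. For $TW$, pass between $e$ and $\sigma$ by $exw=\sigma(x\fr w)$.
\end{proof}

\subsection{Running a strategy}

The first part of the next lemma lets a strategy halt at once, or begin with one query. The second part says that any set $q$ that absorbs outputs and single queries absorbs whole strategies.

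\begin{lemma}\label{lem:run}
There are computable $\ret$, $\ask$ and $\run$ such that, for every oracle $g$:
\begin{enumerate}
\item $\ret$ realizes $p\arr G_g(p)$, and $\ask$ realizes $W_g(G_g(p))\arr G_g(p)$;
\item for all $p,q\in\Omega$, if $d\in W_g(q)\arr q$ and $r\in p\arr q$, then $\run\,d\,r\in G_g(p)\arr q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\ret=\lambda yw.\pair{1,y}$. Define $\ask$ by abstraction and cases so that
\[
\ask\,\pair{x,k}\,\ep=\pair{0,x},\qquad \ask\,\pair{x,k}\,(a\fr w)=k\,a\,w.
\]
Suppose that $k\in g(x\mid c)\arr G_g(p)$. For each $a\in g(x\mid c)$, choose $\eta_a$ such that $(ka\mid\eta_a)$ solves $p$. Put $\eta(\ep)=c$ and $\eta(a\fr w)=\eta_a(w)$. After the first answer $a$, the strategy $(\ask\pair{x,k}\mid\eta)$ follows $(ka\mid\eta_a)$, so it solves $p$.

(2) Put
\[
L=\lambda l\,d\,r\,\tau\,w.
\begin{cases}
r\,y&\text{if }\tau w=\pair{1,y},\\
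d\,\pair{x,\ \lambda a.\,l\,l\,d\,r\,\tau\,(w\fr a)}&\text{if }\tau w=\pair{0,x},
\end{cases}
\]
and $\run=\lambda d\,r\,\tau.\,L\,L\,d\,r\,\tau\,\ep$. Let $d,r$ be as in the statement and let $(\tau\mid\eta)$ solve $p$. Write $E(w)$ for $L\,L\,d\,r\,\tau\,w$. Call a position $w$ \emph{good} if $E(w)$ is defined and lies in $q$. We must show that $\ep$ is good.

If $\tau w=\pair{1,y}$ at a position $w$, then $y\in p$, so $E(w)=ry\in q$. Suppose instead that $\tau w=\pair{0,x}$, and that $w\fr a$ is good for every $a\in g(x\mid\eta(w))$. Then $k=\lambda a.E(w\fr a)$ lies in $g(x\mid\eta(w))\arr q$. Hence $\pair{x,k}\in W_g(q)$, and $E(w)=d\pair{x,k}\in q$.

Thus every position that is not good has an immediate successor that is not good. If $\ep$ were not good, Merlin could follow such positions forever, contradicting the assumption that $(\tau\mid\eta)$ solves $p$.
\end{proof}

We now apply $\run$ twice: once with values in $G_g$ itself, and once with values in an arbitrary topology.

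\begin{prop}\label{prop:least}
$T^X_g$ is a $\leq_r$-least operation of type $X$ above $j_g$. That is, $T^X_g$ has type $X$, we have $j_g\leq_r T^X_g$, and $T^X_g\leq_r j$ for every $j$ of type $X$ with $j_g\leq_r j$.
\end{prop}

\begin{proof}
For $X=m$ there is nothing to prove.

\emph{Case $W$.} The element $\lambda az.\pair{z_0,\lambda y.a(z_1y)}$ realizes monotonicity of $W_g$, and $\lambda x.\pair{x,\ii}$ witnesses $j_g\leq_r W_g$. Let $u$ realize monotonicity of $j$, and let $e$ witness $j_g\leq_r j$. If $k\in g(x\mid c)\arr p$, then $ex\in j(g(x\mid c))$, so $uk(ex)\in j(p)$. Hence $\lambda z.uz_1(ez_0)$ witnesses $W_g\leq_r j$.

\emph{Case $pW$.} We have $j_{\id\sqcup g}(p)=p\lor j_g(p)$. So an operation lies above $j_{\id\sqcup g}$ if and only if it is inflationary and lies above $j_g$. Apply Case $W$ to $\id\sqcup g$.

\emph{Case $TW$.} By Lemma \ref{lem:run}(1), $G_g$ is inflationary, and $\lambda x.\ask\pair{x,\ret}$ witnesses $j_g\leq_r G_g$. Apply Lemma \ref{lem:run}(2) with $d=\ask$ and with $G_g(q)$ in place of $q$. It shows that $b=\run\,\ask$ realizes
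\[
(p\arr G_g(q))\arr(G_g(p)\arr G_g(q)).
\]
Therefore $\lambda a.b(\lambda y.\ret(ay))$ realizes monotonicity of $G_g$. Taking $p=G_g(q)$, we see that $b\,\ii$ realizes idempotence. So $G_g$ is a topology.

Let $j$ be a topology above $j_g$. By Case $W$ and idempotence, both $W_g(j(p))\arr j(j(p))$ and $j(j(p))\arr j(p)$ are realizable. Composing, we get a computable $d$ that realizes $W_g(j(p))\arr j(p)$. Let $r$ be a computable realizer of $p\arr j(p)$. By Lemma \ref{lem:run}(2) with $q=j(p)$, the element $\run\,d\,r$ witnesses $G_g\leq_r j$.
\end{proof}

\subsection{Correspondence}

It remains to read an operation as an oracle, and to keep track of the three classes of oracles. Following \cite{LvO}, let $U_j$ be the oracle with $U_j(x\mid q)=q$, defined when $q\in\Omega$ and $x\in j(q)$. The first two parts of the next lemma are elementary facts from \cite{Kih22}, which we reprove.

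\begin{lemma}\label{lem:rows}
Let $j$ be an operation.
\begin{enumerate}
\item If $j$ is $\subseteq$-monotone, then $j_{U_j}=j$. If $j$ is monotone, then $j_{U_j}\equiv_r j$.
\item The map $h\mapsto j_h$ is a bijection from the multifunctions onto the $\bigcap$-preserving operations. It sends the partial functions onto the $\bigcup,\bigcap$-preserving operations.
\item If $g$ is a multifunction, then $T^X_g$ is $\bigcap$-preserving. If $g$ is a partial function, then $T^X_g$ is $\bigcup,\bigcap$-preserving.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $j_{U_j}(p)=\bigcup_{q\subseteq p}j(q)$. This set contains $j(p)$, and equals it if $j$ is $\subseteq$-monotone. If $u$ realizes monotonicity of $j$, then $u\,\ii$ maps it into $j(p)$.

(2) The operation $j_h$ commutes with nonempty intersections. It determines $h$, since $\dom h=j_h(\NN)$ and $h(x)$ is the least $p$ with $x\in j_h(p)$. For a partial function, $j_h$ is the inverse image map, so it also commutes with unions.

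Conversely, let $j$ be $\bigcap$-preserving, and hence $\subseteq$-monotone. For $x\in j(\NN)$, put $h(x)=\bigcap\{p:x\in j(p)\}$. Then $x\in j(h(x))$, so $j=j_h$. If $j$ also commutes with unions, then $x\in j(\{y\})$ for some $y\in h(x)$, and so $h(x)=\{y\}$.

(3) The case $m$ is (2), and the case $pW$ is the case $W$ for $\id\sqcup g$. In the other two cases, a program $t\in T^X_g(\NN)$ determines its set $h(t)$ of outputs, because there is no secret input to choose. Explicitly, $h(\pair{x,k})=\{ky:y\in g(x)\}$ for $W$, and $h(\tau)=\{y:\tau w=\pair{1,y}\text{ at some position }w\}$ for $TW$. Then $T^X_g=j_h$. If $g$ is a partial function, each query has exactly one answer, so $t$ has exactly one run and that run halts. Thus $h$ is a partial function. Now apply (2).
\end{proof}

\begin{theorem}[Kihara \cite{Kih22}]\label{thm:main}
Let $X\in\{m,W,pW,TW\}$. The relation $\leq_X$ is a preorder, and $g\mapsto T^X_g$ induces order isomorphisms
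\begin{enumerate}
\item from the $X$-degrees of extended predicates onto the $r$-degrees of operations of type $X$;
\item from the $X$-degrees of multifunctions onto the $r$-degrees of $\bigcap$-preserving operations of type $X$;
\item from the $X$-degrees of partial functions onto the $r$-degrees of $\bigcup,\bigcap$-preserving operations of type $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Observation \ref{obs:red} and Proposition \ref{prop:least},
\[
f\leq_X g\iff j_f\leq_r T^X_g\iff T^X_f\leq_r T^X_g.
\]
So $\leq_X$ is a preorder and the induced map is an order embedding. It takes values in the stated classes by Proposition \ref{prop:least} and Lemma \ref{lem:rows}(3). Given $j$ in one of these classes, Lemma \ref{lem:rows}(1) or (2) provides an oracle $h$ of the matching class with $j_h\equiv_r j$. Proposition \ref{prop:least} then gives $j\leq_r j_h\leq_r T^X_h\leq_r j$.
\end{proof}

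Being order isomorphisms, these maps preserve the lattice and Heyting operations wherever they exist.

\begin{remark}
The extended many-one degrees are not isomorphic to the $r$-degrees of \emph{all} operations, contrary to the wording of the first corollary in \cite[Section 5.4]{Kih22}. Let $0$ be the operation with constant value $\emptyset$, which is the only member of the least $r$-degree. Let $j$ be nonempty only at $p=\emptyset$, and let $j'$ be nonempty only at $p=\NN$. These two nonzero operations have no nonzero common lower bound. In contrast, any two nonzero $\subseteq$-monotone operations $j,j'$ have the $\subseteq$-monotone lower bound $p\mapsto\{\pair{a,b}:a\in j(p),\ b\in j'(p)\}$, which is nonempty at $\NN$.

The restriction to nonempty families in the definition of $\bigcap$-preservation is also necessary, because $j_h(\NN)=\dom h$ need not be $\NN$.
\end{remark}

\section{Other forms of the correspondence}\label{sec:machines}

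Kihara also states the correspondence for universal machines, multi-represented spaces and mass problems. We derive these forms here. None of them was used above.

\subsection{Universal machines}

For an oracle $U$, put
\[
(U\circ U)(x\mid c,s)=\bigcup\{U(y\mid s(y)):y\in U(x\mid c)\},
\]
where $s\colon\NN\to\Lambda$. This is defined when all the values of $U$ that it mentions are defined.

\begin{definition}[{\cite[Section 5.2]{Kih22}}]
An oracle $U$ is \emph{computably transparent} if there is a computable $u$ such that $ukx\in j_U(k[U(x\mid c)])$ whenever $(x\mid c)\in\dom U$ and $k$ is defined on $U(x\mid c)$. Here $k[p]=\{ka:a\in p\}$. It is \emph{inflationary} if $\id\leq_m U$, and \emph{idempotent} if $U\circ U\leq_m U$.
\end{definition}

\begin{prop}\label{prop:transparent}
An oracle $U$ is computably transparent, inflationary or idempotent if and only if $j_U$ is monotone, inflationary or idempotent, respectively.
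\end{prop}

\begin{proof}
A realizer of monotonicity witnesses transparency: take $p=U(x\mid c)$ and $q=k[p]$. Conversely, let $u$ witness transparency. If $k\in p\arr q$ and $U(x\mid c)\subseteq p$, then $ukx\in j_U(k[U(x\mid c)])\subseteq j_U(q)$. So $\lambda kx.ukx$ realizes monotonicity.

The other two claims are Observation \ref{obs:red} for $X=m$, because $j_{\id}(p)=p$ and $j_{U\circ U}(p)=j_U(j_U(p))$. In the last equation, both sides consist of those $x$ for which there are $c$ and $s$ with $U(y\mid s(y))\subseteq p$ for all $y\in U(x\mid c)$.
\end{proof}

This also gives the transfer from an arbitrary operation $j$ to $U_j$. If $j$ is inflationary, so is $U_j$, since $j(p)\subseteq j_{U_j}(p)$. If $j$ is monotone, then $j'=j_{U_j}$ is $r$-equivalent to $j$ and hence monotone, so $U_j$ is computably transparent. If $j$ is also idempotent, so is $U_j$, by the chain of realizable implications from $j'(j'(p))$ through $j(j'(p))$, $j(j(p))$ and $j(p)$ to $j'(p)$.

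\begin{cor}
Within each of the three classes of oracles, the many-one degrees of computably transparent oracles are isomorphic to the Weihrauch degrees. Requiring the oracles to be inflationary as well gives the pointed Weihrauch degrees. Requiring them to be both inflationary and idempotent gives the Turing-Weihrauch degrees.
\end{cor}

\begin{proof}
Let $X$ be $W$, $pW$ or $TW$, respectively. By Observation \ref{obs:red} and Proposition \ref{prop:transparent}, $U\mapsto j_U$ embeds the many-one degrees in question into the $r$-degrees that Theorem \ref{thm:main} matches with the $X$-degrees. Each such $r$-degree contains some $T^X_g$. By Lemma \ref{lem:rows}, $T^X_g=j_U$ for some $U$ in the same class as $g$, so the embedding is onto.
\end{proof}

\begin{remark}
Kihara's universal game machine $g^\Game$ sends a terminating strategy to its set of outputs, so $j_{g^\Game}=G_g$. If $g$ is computably transparent, inflationary and idempotent, then $j_g$ is a topology, and Proposition \ref{prop:least} yields $g^\Game\leq_m g$. This is the Westrick-type result on which the original proof depends.
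\end{remark}

\subsection{Multi-represented spaces}

A multi-represented space is a set in which each point has a nonempty set of names in $\NN$. A partial multimap $F$ between two such spaces gives an oracle $\hat F$: if $x$ names $\xi\in\dom F$, then $\hat F(x\mid\xi)$ is the set of all names of elements of $F(\xi)$. The definition of $F\leq_W F'$ in \cite[Section 5.1]{Kih22} says exactly that $\hat F\leq_W\hat F'$, and the other reducibilities are defined on multimaps through $\hat F$.

Conversely, any oracle $g$ is a multimap $F$ from $\dom g$ to $\NN$, where $x$ is the only name of $(x\mid c)$ and each element of $\NN$ is its own only name. Then $j_{\hat F}=j_g$, so $T^X_{\hat F}\equiv_r T^X_g$ by Proposition \ref{prop:least}. Hence we obtain:

\begin{cor}
The $X$-degrees of partial multimaps on multi-represented spaces are isomorphic to the $r$-degrees of operations of type $X$.\qed
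\end{cor}

\subsection{Mass problems}

For $P,Q\in\Omega$, Medvedev reducibility $P\leq_M Q$ means that $Q\arr P$ has a computable element. The \emph{open} topologies are, up to $r$-equivalence, those of the form $j^Q(p)=Q\arr p$.

\begin{obs}
The map $Q\mapsto j^Q$ induces an isomorphism from the Medvedev degrees onto the $r$-degrees of open topologies.
\end{obs}

\begin{proof}
If $e\in Q\arr P$ is computable, then $\lambda ky.k(ey)$ witnesses $j^P\leq_r j^Q$. If $e$ witnesses $j^P\leq_r j^Q$, then taking $p=P$ gives $e\,\ii\in Q\arr P$.
\end{proof}

\section{Conclusion}

Every entry of Table \ref{table} expresses the same fact: the programs that use an oracle according to a given rule form the least operation of the corresponding type above that oracle. For one query, this is checked by three $\lambda$-terms. For finitely many queries, it takes the two constructors $\ret$ and $\ask$, one self-application, and one appeal to the finiteness of plays.

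\end{document}
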